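\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\pf}{\noindent{\sc Proof.}\ \ }
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\PP{{\bf P}}

\begin{document}

\title{On the size of Diophantine $m$-tuples for higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\geq 2$ and $n\neq 0$ be integers, and let $S$ be a set of positive
integers in which the product of any two distinct elements, increased by $n$,
is the $k$-th power of an integer. Using the recently released proof of
Vojta's conjecture, we determine, for every sufficiently large $k$, the best
bound for $|S|$ that is valid for all $n$. It is $3$ if $k$ is even and $4$ if
$k$ is odd. The same bounds hold for all $k\geq 121$, with finitely many
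exceptions up to scaling. The best bound for squares remains unknown.
\end{abstract}

\footnotetext{{\it 2020 Mathematics Subject Classification.} 11D41, 11D45, 11J97.

{\it Key words.} Diophantine $m$-tuple, perfect power, Vojta's inequality,
vanishing subsum.}

\section{Introduction}

Let $k\geq 2$ and $n\neq 0$ be integers. We say that a set
$\{a_1,\ldots,a_m\}$ of distinct positive integers has the property $D_k(n)$
if each number $a_ia_j+n$, $i\neq j$, is the $k$-th power of an integer. We
call these numbers the \emph{values} of the $m$-tuple. The $m$-tuple is
\emph{nonnegative} if all its values are nonnegative, as is always the case
when $k$ is even or $n>0$. The pairs $(S,n)$ and $(\lambda S,\lambda^2n)$,
where $\lambda>0$ is rational, are called \emph{equivalent}.

Fermat's set $\{1,3,8,120\}$ has the property $D_2(1)$, and Gibbs \cite{Gibbs}
found sextuples with the property $D_2(n)$. The triple $\{2,171,25326\}$ has
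the property $D_3(1)$ (see \cite{BD}). The construction in Section 4 gives,
up to equivalence, the quadruple $\{48,144,468,2736\}$ with the property
$D_3(-20736)$.

The aim of this paper is to compute the numbers
\[ M^{(k)}=\sup_{n\neq 0}M_k(n),\quad\mbox{where}\quad
M_k(n)=\sup\{|S|:\mbox{$S$ has the property $D_k(n)$}\}. \]

Dujella \cite{D} proved that $M_2(n)$ is finite and asked whether $M^{(2)}$ is
finite. Yip \cite{Yip} obtained $M_2(n)\leq(2+o(1))\log|n|$; for bounds when
$|n|$ is a prime power see \cite{D2}. Bugeaud and Dujella \cite{BD} proved that
$M_k(1)\leq 3$ for $k\geq 177$. For general $n$, the unconditional estimates
for $M_k(n)$ in \cite{BDHL,DKM,KYY} grow with $|n|$.

It was observed in \cite{D} that the Bombieri--Lang conjecture implies
$M^{(2)}<\infty$, by the work of Caporaso, Harris and Mazur \cite{CHM}. The same
argument applies to each fixed $k$. A proof of the conjectures of Vojta and
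Bombieri--Lang was released in December 2026 \cite{OAI}, and so the question
now is the value of the bound. The argument through \cite{CHM} gives no
information about it.

The closest earlier works are those of Croot and Yip \cite{CY} and of Tsang
and Yip \cite{TY}. The first bounds $M_k(n)$ independently of $n$ under
conjectures on sums of powers. The second proves an absolute bound for the
analogous problem with polynomials and large $k$. We follow them in reducing
the problem to vanishing sums of powers.

All our upper bounds depend on Vojta's inequality, which is stated below as
Theorem \ref{tm:V}. We use it as a black box. We know the preprint \cite{OAI}
only through accounts such as \cite{Acc1,Acc2}, and we have not checked its
proof. A reader who does not wish to rely on it should regard these bounds as
conditional on Theorem \ref{tm:V}. Throughout, $k_0$ is the absolute constant
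from Lemma \ref{l:pairs}.

A relation with six terms excludes quintuples.

\begin{theorem}\label{tm:1}
If $k\geq k_0$, then no quintuple has the property $D_k(n)$ for any $n\neq0$.
Up to equivalence, only finitely many quintuples have the property $D_k(n)$
for some $k\geq 25$ and some $n\neq 0$.
\end{theorem}

For quadruples we use a relation with twelve terms. Here the signs of the
values matter.

\begin{theorem}\label{tm:2}
If $k\geq k_0$, then no nonnegative quadruple has the property $D_k(n)$ for any
$n\neq 0$. Up to equivalence, only finitely many nonnegative quadruples have
the property $D_k(n)$ for some $k\geq 121$ and some $n\neq 0$.
\end{theorem}

The lower bounds come from polynomial identities and do not depend on
Theorem \ref{tm:V}.

\begin{theorem}\label{tm:3}
For every $k\geq 2$ there is a triple with the property $D_k(n)$ for some
$n>0$. For every odd $k\geq 3$ there are infinitely many inequivalent
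quadruples with the property $D_k(n)$, with $n<0$ depending on the quadruple.
\end{theorem}

Theorems \ref{tm:1}, \ref{tm:2} and \ref{tm:3} together give the main result.

\begin{theorem}\label{tm:4}
For all $k\geq k_0$,
\[ M^{(k)}=\begin{cases}3&\mbox{if $k$ is even},\\ 4&\mbox{if $k$ is odd},\end{cases}
\qquad\mbox{and}\qquad \sup_{n>0}M_k(n)=3. \]
\end{theorem}

In Theorem \ref{tm:class} we show that the quadruples for large odd $k$ are of
exactly two types. Finally, we let the exponent vary.

\begin{theorem}\label{tm:5}
There is an absolute constant $C_0$ such that $M_k(n)\leq C_0$ for all
$k\geq 2$ and $n\neq 0$. Moreover, $|S|\leq C_0$ for every set $S$ of positive
integers coprime to $n$ such that $ab+n$ is a perfect power, with an exponent
depending on $a$ and $b$, for all distinct $a,b\in S$.
\end{theorem}

For $n=1$, Luca \cite{Luca} deduced the second statement from the $abc$
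conjecture. Without the coprimality condition it is false \cite{BDHL}.

\section{Sums of powers}

We need the following case of Vojta's conjecture \cite[Conjecture 3.4.3]{V1}.

\begin{theorem}[\cite{OAI}]\label{tm:V}
Let $X$ be a smooth projective variety over a number field $K$, let $A$ be an
ample divisor on $X$, and let $\varepsilon>0$. Then
\[ h_{K_X}(P)\leq\varepsilon h_A(P)+O(1) \]
for all $P\in X(K)$ outside a proper Zariski closed subset.
\end{theorem}

By Kodaira's lemma, $A$ may be any big divisor. In particular, $X(K)$ is not
Zariski dense if $K_X$ is big. We also use two criteria for bigness in
characteristic zero.

\begin{theorem}\label{tm:big}
{\rm (i) (Iitaka; see \cite{Abr})} Let $W$ be an irreducible closed subvariety
of a torus, with finite stabilizer. Let $Y$ be a smooth projective variety, $D$
a simple normal crossings divisor on $Y$, and $Y\setminus D\to W$ a proper
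birational morphism. Then $K_Y+D$ is big.

{\rm (ii) (Campana and P\u{a}un \cite{CP})} Let $X$ be a smooth projective
variety. If $(\Omega^1_X)^{\otimes m}\otimes L^{-1}$ has a nonzero section for
some $m\geq1$ and some big line bundle $L$, then $K_X$ is big.
\end{theorem}

Let $h$ be the logarithmic Weil height. For $\xi\in(\Q^*)^N$ put
$h(\xi)=\sum h(\xi_i)$, and let $r(\xi)$ be the sum of $\log p$ over the primes
occurring in some $\xi_i$. A solution $\xi\in(\Q^*)^N$ of
\begin{equation}\label{unit}
1+\xi_1+\cdots+\xi_N=0
\end{equation}
is \emph{nondegenerate} if no nonempty proper subsum of the left side vanishes.

The next two lemmas are expected consequences of Theorem \ref{tm:V}, and we
claim no originality for them. The first is a weak form of the conjecture of
Browkin and Brzezi\'nski \cite{BB}. The idea of removing the exceptional set by
a torus action is due to Vojta \cite{V2}.

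\begin{lemma}\label{l:abc}
There is a constant $C=C(N)$ such that every nondegenerate solution of
{\rm(\ref{unit})} satisfies $h(\xi)\leq C(r(\xi)+1)$.
\end{lemma}

\pf
Let $T={\bf G}_m^N$, and let $W\subset T$ be an irreducible closed subvariety of
positive dimension in which the nondegenerate solutions are dense. By
Noetherian induction, it suffices to prove the inequality on $W(\Q)$ outside a
proper closed subset, with $C$ depending on $W$. Since $W(\Q)$ is dense, $W$ is
geometrically irreducible.

The stabilizer of $W$ is finite. Otherwise there is a nonzero $e\in\Z^N$ such
that $1+\sum\xi_it^{e_i}=0$ identically in $t$ for all $\xi\in W$, and the terms
of degree $0$ form a vanishing proper subsum. Take $Y$ and $D$ over $\Q$ as in
Theorem \ref{tm:big}(i). For some $m$, there are sections
$\omega_0,\ldots,\omega_q$ of $m(K_Y+D)$ which define a birational map $\psi$
from $W$ onto its image in $\PP^q$. The $\xi_i$ are rational functions of
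$\psi$, so on a dense open subset of $W$ we have
\begin{equation}\label{psi}
h(\xi)\leq C_1h(\psi(\xi))+O(1).
\end{equation}
Put $C_2=4mC_1$ and fix an integer $\ell\geq 2NC_2$.

Let $\eta_1,\ldots,\eta_N$ be the coordinates on $(\PP^1)^N$, and put
$\gamma_i=\xi_i\eta_i^{-\ell}$. Choose a smooth projective variety $X$, with a
birational morphism to $Y\times(\PP^1)^N$, on which all $\gamma_i$ are morphisms
to $\PP^1$. Let $B$ be the sum of the divisors of zeros and the divisors of
poles of the $2N$ functions $\eta_i,\gamma_i$. These functions generate the
function field of $X$, so $B$ is big. Moreover,
\[ h_B=2h(\eta)+2h(\gamma)+O(1). \]

Consider the pluricanonical forms
$\omega_j\otimes(\bigwedge_i d\eta_i/\eta_i)^{\otimes m}$ on $X$. They are
pullbacks of logarithmic forms. Hence their poles have order at most $m$, and
lie over $D$ or along the zeros and poles of the $\eta_i$. Along a prime
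divisor of $X$ which is not in $B$, all $\eta_i$ and $\xi_i$ are units. Such a
divisor does not lie over $D$, because $Y\setminus D\to T$ is proper. Thus our
forms are sections of $m(K_X+B)$, and
\[ h(\psi(\xi))\leq m(h_{K_X}+h_B)+O(1) \]
outside a proper closed subset. Theorem \ref{tm:V} gives $h_{K_X}\leq h_B+O(1)$
outside another such subset. By (\ref{psi}),
\begin{equation}\label{twist}
h(\xi)\leq C_2\bigl(h(\eta)+h(\xi\eta^{-\ell})\bigr)+O(1)
\end{equation}
for all rational $(\xi,\eta)$ outside a proper closed set $Z\subset W\times T$.

Let $Z_0$ be the proper closed subset of $W$ consisting of those $\xi$ for which
$\{\xi\}\times T\subset Z$. Let $T$ act on the second factor. Since $T(\Q)$ is
dense, the intersection of the translates $g^{-1}Z$, $g\in T(\Q)$, is
$Z_0\times T$. Finitely many translates already have this intersection.
Replacing $\eta$ by $g\eta$, with $g$ in a fixed finite set, changes the right
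side of (\ref{twist}) by $O(1)$. Therefore (\ref{twist}) holds for all
$\xi\in W(\Q)\setminus Z_0$ and all $\eta\in T(\Q)$.

Now extract the largest $\ell$-th powers from the numerator and denominator of
each $\xi_i$. This gives $\eta$ with $h(\eta)\leq h(\xi)/\ell$ and
$h(\xi\eta^{-\ell})\leq N\ell\,r(\xi)$. Hence
$h(\xi)\leq 2N\ell C_2\,r(\xi)+O(1)$.
\qed

The Wronskian in the next proof is the classical one for Fermat
hypersurfaces \cite{Green}.

\begin{lemma}\label{l:fermat}
Let $k\geq N^2$ be fixed. Then {\rm(\ref{unit})} has only finitely many
nondegenerate solutions in which every $|\xi_i|$ is a $k$-th power in $\Q$.
\end{lemma}

\pf
Suppose not. Then for some choice of signs, the hypersurface
$\sum_{i=0}^N\pm x_i^k=0$ in $\PP^N$ contains a geometrically irreducible
subvariety $W$ of positive dimension, with dense rational points, on which no
proper subsum vanishes identically.

Divide the $x_i^k$ into classes of forms that are proportional on $W$. There
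are at least two classes, and the subsum over each class is nonzero. So
representatives of the classes are linearly dependent. After renumbering, let
$x_0^k,\ldots,x_q^k$ be a minimal dependent set of representatives. Then
$2\leq q\leq N$, and any $q$ of these forms are a basis of their span. Let $X$
be a resolution of the closure of the image of $W$ under $(x_0:\cdots:x_q)$, and
let $L$ be the pullback of ${\cal O}(1)$. Then $\dim X\geq1$, $L$ is big, and
$X(\Q)$ is dense.

Take the Wronskian of $x_1^k,\ldots,x_q^k$ along germs of curves in $X$. This
defines a global section of $E\otimes L^{kq}$, where $E$ is the bundle of jet
differentials of order $q-1$ and weight $q(q-1)/2$. The section is nonzero.
Indeed, there are $q$ points of $X$ at which the evaluation matrix of these
forms is invertible, and the forms remain independent on an irreducible curve
through those points.

Near any point of $X$, some $x_j$ does not vanish. Up to a nonzero constant, we
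may compute the Wronskian in the basis which omits $x_j^k$. The column
belonging to $x_i^k$ is divisible by $x_i^{k-q+1}$. So the section is everywhere
divisible by $(x_0\cdots x_q)^{k-q+1}$, and we obtain a nonzero section of
$E\otimes L^{-\delta}$, where
\[ \delta=(q+1)(k-q+1)-kq=k-q^2+1\geq 1. \]
The bundle $E$ has a filtration whose quotients are tensor products of
symmetric powers of $\Omega_X^1$ (see \cite{GG}). Hence
$(\Omega^1_X)^{\otimes m}\otimes L^{-\delta}$ has a nonzero section for some
$m\geq1$. By Theorem \ref{tm:big}(ii), $K_X$ is big. This contradicts the
density of $X(\Q)$.
\qed

\begin{lemma}\label{l:pairs}
There is an absolute constant $k_0$ such that, for $k\geq k_0$, every vanishing
sum of at most twelve numbers of the form $\pm x^k$, $x\in\Q^*$, splits into
pairs of opposite terms.
\end{lemma}

\pf
Divide a minimal vanishing subsum by one of its terms. We obtain a
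nondegenerate solution $\xi$ of (\ref{unit}) with $N\leq11$ and
$r(\xi)\leq 2h(\xi)/k$. Let $C$ be the largest of the constants
$C(1),\ldots,C(11)$, and let $k\geq4C$. Lemma \ref{l:abc} gives
$h(\xi)\leq2C<k\log2$. Thus all $\xi_i=\pm1$, and by minimality the subsum has
two terms.
\qed

Let $F$ be a sum of $s\leq12$ Laurent monomials in $N$ variables, with
coefficients $\pm1$. We call a zero $\xi\in(\Q^*)^N$ of $F$ \emph{rigid} if there
is no nonzero $e\in\Z^N$ for which $F(\xi_1t^{e_1},\ldots,\xi_Nt^{e_N})=0$
identically in $t$.

\begin{lemma}\label{l:rigid}
{\rm (a)} Every rigid zero satisfies $h(\xi)\leq C_F(r(\xi)+1)$, where $C_F$
depends only on $F$.

{\rm (b)} For fixed $k\geq(s-1)^2$, only finitely many rigid zeros consist of
$k$-th powers.

{\rm (c)} If $k\geq k_0$, a rigid zero consisting of $k$-th powers has all
coordinates equal to $\pm1$.
\end{lemma}

\pf
Partition the terms of $F(\xi)$ into minimal vanishing subsums. Consider the
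differences of the exponent vectors of terms in the same subsum. They span
$\Q^N$, since a nonzero integer vector orthogonal to all of them would
contradict rigidity. Hence a positive power of each $\xi_i$ is, up to sign, a
product of integer powers of ratios of terms in the same subsum. There are only
finitely many partitions, so all these exponents are bounded in terms of $F$.
Now apply Lemmas \ref{l:abc}, \ref{l:fermat} and \ref{l:pairs}, respectively, to
each subsum.
\qed

\section{Quintuples}

Consider the polynomial with six terms
\[ F_1(x,x',y,y')=(1-x)(1-y')-(1-x')(1-y). \]
It vanishes exactly when the points $(1,1)$, $(x,y)$, $(x',y')$ are collinear.
We call a zero of $F_1$ in $(\Q^*)^4$ \emph{admissible} if $1,x,x'$ are distinct,
$1,y,y'$ are distinct, and $x\neq y$. Note that the coordinates of an admissible
zero cannot all be $\pm1$. Below, a monomial means an expression $ct^e$ with
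$c\in\Q^*$ and $e\in\Z$.

\begin{lemma}\label{l:F1}
Every admissible zero of $F_1$ is rigid.
\end{lemma}

\pf
Suppose not. Then there are distinct monomials $X_1,X_2,X_3$ and distinct
monomials $Y_1,Y_2,Y_3$ with the following properties. The points $(X_i,Y_i)$
are collinear over $\Q(t)$, the two triples are not proportional over $\Q(t)$,
and in one triple, say the first, the degrees are not all equal.

In that triple, the smallest or the largest degree occurs only once. We may
replace $t$ by $1/t$, renumber the points, and rescale each triple. So we may
assume that $X_1=Y_1=1$ and that $X_2,X_3$ have positive degrees. We have
\begin{equation}\label{col}
(1-X_2)(1-Y_3)=(1-X_3)(1-Y_2).
\end{equation}
Hence $1-Y_2$ and $1-Y_3$ have the same term of lowest degree. For a monomial
$Y\neq1$, this term of $1-Y$ is $1$, $1-Y$ or $-Y$, according as $\deg Y$ is
positive, zero or negative. Since $Y_2\neq Y_3$, both have positive degree.

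The terms of highest degree in (\ref{col}) now give $X_2Y_3=X_3Y_2$, and then
also $X_2+Y_3=X_3+Y_2$. Thus $\{X_2,Y_3\}=\{X_3,Y_2\}$. As $X_2\neq X_3$, we get
$X_2=Y_2$ and $X_3=Y_3$, a contradiction.
\qed

Arrays with two rows and three columns, as in the next lemma, are also used
in \cite{TY}.

\begin{lemma}\label{l:array}
Let $a,a',b_1,b_2,b_3$ be distinct positive integers, let $n\neq0$, and suppose
that the six numbers $ab_i+n$, $a'b_i+n$ are nonzero. Then
\[ (x,x',y,y')=\Big(\frac{ab_2+n}{ab_1+n},\ \frac{ab_3+n}{ab_1+n},\
\frac{a'b_2+n}{a'b_1+n},\ \frac{a'b_3+n}{a'b_1+n}\Big) \]
is an admissible zero of $F_1$.
\end{lemma}

\pf
Both $(1-x)/(1-x')$ and $(1-y)/(1-y')$ equal $(b_1-b_2)/(b_1-b_3)$. The
distinctness conditions are clear, and
\[ (x-y)(ab_1+n)(a'b_1+n)=n(a-a')(b_2-b_1)\neq0. \]
\qed

\noindent{\sc Proof of Theorem \ref{tm:1}.}\ \
Let $\{a_1,\ldots,a_5\}$ have the property $D_k(n)$, and put $P_{ij}=a_ia_j+n$.
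The pairs $\{i,j\}$ with $P_{ij}=0$ are disjoint. So we may assume that the
eight values other than $P_{12}$ and $P_{34}$ are nonzero. Apply Lemma
\ref{l:array} with $\{a,a'\}=\{a_1,a_2\}$ and with $\{a,a'\}=\{a_3,a_4\}$. We
obtain two admissible zeros of $F_1$ consisting of $k$-th powers. For
$k\geq k_0$ this contradicts Lemmas \ref{l:F1} and \ref{l:rigid}(c).

Let $25\leq k<k_0$. By Lemma \ref{l:rigid}(b), there are finitely many
possibilities for
\[ (P_{13}:P_{14}:P_{15}),\ \ (P_{23}:P_{24}:P_{25}),\ \
(P_{13}:P_{23}:P_{35}),\ \ (P_{14}:P_{24}:P_{45}). \]
These determine the eight values up to a common factor. For distinct
$i,j,l,m$ we have
\begin{equation}\label{ratio}
\frac{a_i}{a_j}=\frac{P_{il}-P_{im}}{P_{jl}-P_{jm}}.
\end{equation}
With $j=5$, and $\{l,m\}=\{3,4\}$ or $\{1,2\}$, this determines all ratios
$a_i/a_5$. Once the elements are fixed, the ratio $P_{13}/P_{14}\neq1$ determines
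$n$. So there are finitely many equivalence classes.
\qed

\section{Quadruples}

Let $\{a_0,a_1,a_2,a_3\}$ have the property $D_k(n)$. In this section the index
$j$ runs through $1,2,3$ cyclically. Put
\[ p_j=a_0a_j+n,\qquad q_j=a_{j-1}a_{j+1}+n. \]
We call $\{p_j,q_j\}$ the \emph{complementary pairs} of values. Values in
different complementary pairs are distinct. If $q_1q_2q_3\neq0$, put
\[ u_j=\frac{p_j}{q_{j-1}},\qquad v_j=\frac{p_j}{q_{j+1}}. \]
These ratios are $k$-th powers in $\Q$.

\begin{lemma}\label{l:id}
Suppose that all values, except possibly $p_1$, are nonzero. Then
\begin{equation}\label{main}
u_1u_2u_3=v_1v_2v_3,\qquad \prod_j(1-u_j)=\prod_j(1-v_j).
\end{equation}
None of the $u_j,v_j$ equals $1$. Moreover $u_i\neq v_j$ for all $i,j$, except
that $u_1=v_1=0$ when $p_1=0$.
\end{lemma}

\pf
The first identity is clear. The second identity, and the fact that
$u_j,v_j\neq1$, follow from
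\[ 1-u_j=\frac{a_j(a_{j+1}-a_0)}{q_{j-1}},\qquad
1-v_j=\frac{a_j(a_{j-1}-a_0)}{q_{j+1}}. \]
If $p_j\neq0$, then $u_j\neq v_j$ because $q_{j-1}\neq q_{j+1}$. Next,
$u_j\neq v_{j+1}$ because $p_j\neq p_{j+1}$. Finally, $u_j\neq v_{j-1}$ because
\[ p_jq_j-p_{j-1}q_{j-1}=n(a_0-a_{j+1})(a_j-a_{j-1})\neq0. \]
\qed

If $p_1$ is the only zero value, the lemma shows that $(u_2,v_2,v_3,u_3)$ is an
admissible zero of $F_1$. If no value is zero, put $\Pi=u_1u_2u_3$. Then
(\ref{main}) becomes
\begin{equation}\label{twelve}
\sum_j\Big(u_j-\frac{\Pi}{u_j}\Big)-\sum_j\Big(v_j-\frac{\Pi}{v_j}\Big)=0,
\qquad v_3=\frac{\Pi}{v_1v_2}.
\end{equation}
The left side of the first equation is a sum $F_2$ of twelve Laurent monomials
in $u_1,u_2,u_3,v_1,v_2$.

\begin{lemma}\label{l:F2}
If all values are positive, then $(u_1,u_2,u_3,v_1,v_2)$ is a rigid zero of
$F_2$.
\end{lemma}

\pf
Otherwise (\ref{main}) holds for monomials $U_j,V_j$, not all constant, which
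take the values $u_j,v_j$ at $t=1$. Their coefficients are positive, none of
them is $1$, and $U_i\neq V_j$ for all $i,j$.

If $U=ct^e$ with $c>0$ and $e\neq0$, then the roots of $1-U$ in $\C^*$ are
$\rho\zeta$, where $\rho=c^{-1/e}>0$ and $\zeta^{|e|}=1$. The numbers $\rho$ and
$|e|$ determine $U$ up to inversion. In the identity
$\prod(1-U_j)=\prod(1-V_j)$, choose a factor with the largest $|e|$. Its root
$\rho\exp(2\pi i/|e|)$ is a root of some factor on the other side. By
maximality, that factor has the same $\rho$ and $|e|$. Remove the roots of these
two factors and repeat. Since $U_i\neq V_j$, we find that the nonconstant $V_j$
are the reciprocals of the nonconstant $U_j$, counted with multiplicity.

Let $w$ be the product of the nonconstant $U_j$. By the first identity in
(\ref{main}), $w$ is a positive constant. So two or three of the $U_j$ are
nonconstant. If there are three, then $\prod(1-V_j)=-w^{-1}\prod(1-U_j)$, which
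is impossible. If there are two, let $u$ and $v$ be the remaining constant
monomials on the two sides. Then (\ref{main}) gives $v=uw^2$ and $w(1-u)=1-v$.
Hence
\[ (w-1)(uw+1)=0. \]
Since $u,w>0$, we get $w=1$ and $u=v$, a contradiction.
\qed

\noindent{\sc Proof of Theorem \ref{tm:2}.}\ \
In a nonnegative quadruple, only the value belonging to the two smallest
elements can be zero. We number the elements so that this value is $p_1$.

If $p_1=0$, then $(u_2,v_2,v_3,u_3)$ is an admissible zero of $F_1$, and it is
rigid by Lemma \ref{l:F1}. If $p_1>0$, then Lemma \ref{l:F2} gives a rigid zero
of $F_2$. In both cases the coordinates are positive $k$-th powers different
from $1$. For $k\geq k_0$ this contradicts Lemma \ref{l:rigid}(c).

For $121\leq k<k_0$, Lemma \ref{l:rigid}(b) leaves finitely many possibilities
for the $u_j$ and $v_j$. They determine the values up to a common factor. As in
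the proof of Theorem \ref{tm:1}, formula (\ref{ratio}) then determines the
quadruple and $n$ up to equivalence.
\qed

We now allow negative values. The two types in the next theorem are analogues
of two familiar ways in which three chords of a circle can be concurrent: the
angle bisectors of an inscribed triangle, and a diameter together with two
chords symmetric about it. Compare \cite{PR}, where an equation like
(\ref{main}) is solved in roots of unity.

\begin{theorem}\label{tm:class}
Let $k\geq k_0$. Up to order and a common factor, the complementary pairs of a
quadruple with the property $D_k(n)$ are
\[ \begin{array}{rl}
{\rm(I)}&\{x_1^2,-x_2x_3\},\quad\{x_2^2,-x_1x_3\},\quad\{x_3^2,-x_1x_2\},
\qquad\mbox{or}\\[1mm]
{\rm(II)}&\{1,-1\},\quad\{x_1,x_2\},\quad\{1/x_1,1/x_2\},
\end{array} \]
where $x_i\in\Q^*$.
\end{theorem}

\pf
We first show that no value is zero. A single zero value would give an
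admissible zero of $F_1$, contrary to Lemmas \ref{l:F1} and \ref{l:rigid}(c).
Two zero values must be complementary, say $p_1=q_1=0$. Then
$(p_j-n)(q_j-n)=n^2$ for all $j$, so
\[ \frac1{p_2}+\frac1{q_2}=\frac1{p_3}+\frac1{q_3}=\frac1n. \]
Since $p_2\notin\{-q_2,p_3,q_3\}$, this contradicts Lemma \ref{l:pairs}.

Let $G$ be the free abelian group on the symbols $[z]$, where $z>0$ is rational,
and set $[-z]=-[z]$. Put $\phi(z)=[z]-[\Pi/z]$. By Lemma \ref{l:pairs},
equation (\ref{twelve}) implies
\[ \sum_j\phi(u_j)-\sum_j\phi(v_j)=0\quad\mbox{in $G$}. \]
We have $\phi(z)=0$ exactly when $z^2=\Pi$. Suppose that $\phi(z)$ and
$\phi(z')$ are nonzero and involve a common generator. Then either
$z'\in\{z,-\Pi/z\}$ and $\phi(z')=\phi(z)$, or $z'\in\{-z,\Pi/z\}$ and
$\phi(z')=-\phi(z)$. So in any vanishing sum of terms $\pm\phi(z)$, the nonzero
terms cancel in pairs.

By Lemma \ref{l:id}, no $u_i$ equals a $v_j$, and $u_iu_j\neq\Pi\neq v_iv_j$ for
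$i\neq j$. Hence a cancelling pair satisfies $u_i=-u_j$, or $v_i=-v_j$, or
$u_iv_j=-\Pi$. Also, if $\phi(u_i)=\phi(u_j)=0$ with $i\neq j$, then $u_i=-u_j$,
and likewise for the $v_j$.

\smallskip
\emph{Case 1: no two $u_j$ are opposite, and no two $v_j$ are opposite.}
The nonzero terms $\phi(u_i)$ are paired with the nonzero terms $\phi(v_j)$. At
most one $u_i$ and one $v_j$ remain. If they do, then $u_i^2=v_j^2=\Pi$, so
again $u_iv_j=-\Pi$. Thus $u_jv_{\pi(j)}=-\Pi$ for all $j$ and some permutation
$\pi$. Multiplying these equations, we get $\Pi=-1$ and $u_jv_{\pi(j)}=1$.

If $\pi(j)=j$ for all $j$, then $p_j^2=q_{j-1}q_{j+1}$, and so
$q_j=-p_1p_2p_3/p_j^2$. This is type (I) with $x_j=1/p_j$. The case
$\pi(j)=j+1$ is the same with $p$ and $q$ interchanged. If $\pi(j)=j-1$, then
$p_j=-q_j$ for all $j$. This is impossible, since
$p_1+q_1-p_2-q_2=(a_0-a_3)(a_1-a_2)$. If $\pi$ is a transposition, we may assume
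that it fixes $1$. Then $p_1=-q_1$ and $p_2p_3=q_2q_3=p_1^2$, which is type (II).

\smallskip
\emph{Case 2: two $u_j$ or two $v_j$ are opposite.}
Interchanging $a_2$ and $a_3$ if necessary, we may assume that the $u_j$ are
$u,y,-y$ in some order. Then $\phi(u)=\sum\phi(v_j)$. Two of the $v_j$ are
opposite, for otherwise two nonzero terms $\phi(v_j)$ would both have to cancel
against $\phi(u)$. So the $v_j$ are $v,z,-z$ in some order, with
$\phi(u)=\phi(v)$ and $\Pi=-y^2u=-z^2v$.

The numbers $u,v$ are distinct and have the same sign, so $u^2\neq v^2$. Hence
$\phi(u)=\phi(v)\neq0$ and $uv=-\Pi$. It follows that $u=z^2$ and $v=y^2$. After
a cyclic renumbering and a choice of the signs of $y$ and $z$, we have
$(u_1,u_2,u_3)=(z^2,y,-y)$ and one of the following.
\[ \begin{array}{c|c}
(v_1,v_2,v_3)&(p_1,q_1;\ p_2,q_2;\ p_3,q_3)\ \mbox{up to a factor}\\ \hline
(y^2,z,-z)&(1,\,1/(yz);\ \ 1/z,\,1/y^2;\ \ -1/y,\,1/z^2)\\
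(z,y^2,-z)&(z^2,\,y;\ \ y^2,\,z;\ \ -yz,\,1)\\
(z,-z,y^2)&(z,\,-1/y;\ \ -1,\,1;\ \ -y,\,1/z)
\end{array} \]
The first two rows are of type (I), with $(x_1,x_2,x_3)=(1,1/y,-1/z)$ and
$(z,y,-1)$ respectively. The third row is of type (II).
\qed

\noindent{\sc Proof of Theorem \ref{tm:3}.}\ \
Choose positive $k$-th powers $X<Y<Z\leq2X$, and put
\[ a=Z(Y-X),\quad b=Y(Z-X),\quad c=YZ,\quad n=YZ(XY+XZ-YZ). \]
Then $0<a<b<c$ and $n>0$. The values $ab+n$, $ac+n$, $bc+n$ are $X^2YZ$,
$XY^2Z$, $XYZ^2$, and these are $k$-th powers.

Now let $k$ be odd. Choose positive $k$-th powers $X,Y,Z$ with $Y>Z$ and
$X>Y+Z$. Put $n=-(XYZ)^2$, $\Lambda=XYZ(X-Y-Z)$, and
\[ a_0=XYZ,\quad a_1=YZ(Y+Z),\quad a_2=XZ(X-Z),\quad a_3=XY(X-Y). \]
Then $0<a_1<a_0<a_2<a_3$, and
\[ \begin{array}{lll}
a_0a_1+n=-\Lambda YZ,& a_0a_2+n=\Lambda XZ,& a_0a_3+n=\Lambda XY,\\[1mm]
a_2a_3+n=\Lambda X^2,& a_1a_3+n=\Lambda Y^2,& a_1a_2+n=\Lambda Z^2.
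\end{array} \]
Multiply the elements by $\Lambda^{(k-1)/2}$ and $n$ by $\Lambda^{k-1}$. Since
$k$ is odd, all six values become $k$-th powers. The ratio $a_1/a_0=(Y+Z)/X$
takes infinitely many values, so we obtain infinitely many equivalence classes.
\qed

\begin{remark}
{\rm These quadruples are of type (I). Type (II) also occurs for every odd $k$.
For $k$-th powers $X>Y>1$, put $\kappa=XY(X+1)(Y-1)$ and $n=\kappa(1-XY)$, and
take
\[ \{\,Y(X+1)(Y-1),\ X(Y^2-1),\ X(X+1)(Y-1),\ Y(X^2-1)\,\}. \]
The complementary pairs are $\{-1,1\}$, $\{-Y,X\}$, $\{-1/Y,1/X\}$, multiplied
by $\Lambda=\kappa(X-Y)$. We may now scale as above.}
\end{remark}

\noindent{\sc Proof of Theorem \ref{tm:4}.}\ \
Theorem \ref{tm:1} gives $M_k(n)\leq4$ for all $n$. If $k$ is even or $n>0$,
every tuple is nonnegative, and Theorem \ref{tm:2} gives $M_k(n)\leq3$. By
Theorem \ref{tm:3}, these bounds are attained.
\qed

\section{Arbitrary exponents}

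\noindent{\sc Proof of Theorem \ref{tm:5}.}\ \
Let $a_1,\ldots,a_5$ belong to a set with the property $D_k(n)$. Each further
element gives a rational point on the smooth affine curve
$y^k=\prod_{i=1}^5(a_ix+n)$, whose genus is at least $2$ and depends only on
$k$. By Theorem \ref{tm:V} and \cite{CHM}, the number of rational points on a
curve of genus $g\geq2$ over $\Q$ is bounded in terms of $g$. Hence $M^{(k)}$ is
finite for each $k$, and Theorem \ref{tm:4} gives the first assertion.

Let $S$ be as in the second assertion, and let $k_1>3$ be a large absolute
constant. Colour a pair $\{a,b\}\subset S$ by the least $k$ with $2\leq k<k_1$
such that $ab+n$ is a $k$-th power. If there is no such $k$, give it the colour
$\infty$. In that case $ab+n=x^e$ with $e\geq k_1$ and $|x|\geq2$. By Ramsey's
theorem and the first assertion, it suffices to exclude five elements
$b_1<b_2<b_3<a<a'$ all of whose pairs have the colour $\infty$.

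Let $\xi$ be the zero of $F_1$ given by Lemma \ref{l:array}, and let $Q$ be the
largest absolute value of the six numbers occurring there. Then $Q\geq2^{k_1}$
and $r(\xi)\leq6k_1^{-1}\log Q$. Some coordinate of $\xi$, or its reciprocal, has
the form $(cb+n)/(cb'+n)$, where $c\in\{a,a'\}$, $b$ and $b'$ are two of the
$b_i$, and $|cb+n|=Q$. Put $d=\gcd(cb+n,cb'+n)$. Since $c$ is coprime to $n$, the
number $d$ divides $b-b'$. Therefore $d^2\leq c|b-b'|\leq2Q$, and Lemma
\ref{l:rigid}(a) gives
\[ \tfrac12\log(Q/2)\leq\log(Q/d)\leq h(\xi)\leq C_{F_1}(6k_1^{-1}\log Q+1). \]
For large $k_1$ this contradicts $Q\geq2^{k_1}$.
\qed

\section{Concluding remarks}

Some authors require all values to be powers of positive integers. With that
convention, Theorems \ref{tm:2} and \ref{tm:3} show that the best absolute bound
is $3$ for every $k\geq k_0$, whatever its parity.

We have no numerical value for $k_0$ or $C_0$, since both depend on the
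constants and exceptional sets in Theorem \ref{tm:V}. The thresholds $25$ and
$121$ come only from the numbers of terms of $F_1$ and $F_2$, and we do not
expect them to be optimal.

Our method does not determine $M^{(k)}$ for small $k$. In particular, for the
constant $M=M^{(2)}$ of \cite{D} we add nothing to the inequalities
$6\leq M<\infty$, which follow from \cite{Gibbs}, \cite{CHM} and \cite{OAI}.

{\small
\begin{thebibliography}{99}

\bibitem{Abr} D. Abramovich, Subvarieties of semiabelian varieties,
{\it Compositio Math.} {\bf 90} (1994), 37--52.

\bibitem{BDHL} A. B\'erczes, A. Dujella, L. Hajdu and F. Luca, On the size of
sets whose elements have perfect power $n$-shifted products,
{\it Publ. Math. Debrecen} {\bf 79} (2011), 325--339.

\bibitem{BB} J. Browkin and J. Brzezi\'nski, Some remarks on the
$abc$-conjecture, {\it Math. Comp.} {\bf 62} (1994), 931--939.

\bibitem{BD} Y. Bugeaud and A. Dujella, On a problem of Diophantus for higher
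powers, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 135} (2003), 1--10.

\bibitem{CP} F. Campana and M. P\u{a}un, Foliations with positive slopes and
birational stability of orbifold cotangent bundles,
{\it Publ. Math. IH\'ES} {\bf 129} (2019), 1--49.

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, Uniformity of rational
points, {\it J. Amer. Math. Soc.} {\bf 10} (1997), 1--35.

\bibitem{CY} E. Croot and C. H. Yip, Diophantine tuples and product sets in
shifted powers, arXiv:2504.04354.

\bibitem{DKM} A. B. Dixit, S. Kim and M. R. Murty, Generalized Diophantine
$m$-tuples, {\it Proc. Amer. Math. Soc.} {\bf 150} (2022), 1455--1465.

\bibitem{D} A. Dujella, On the size of Diophantine $m$-tuples,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 132} (2002), 23--33.

\bibitem{D2} A. Dujella, Prime-power Diophantine tuples, arXiv:2609.03448.

\bibitem{Gibbs} P. Gibbs, Some rational Diophantine sextuples,
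{\it Glas. Mat. Ser. III} {\bf 41} (2006), 195--203.

\bibitem{Green} M. Green, Some Picard theorems for holomorphic maps to
algebraic varieties, {\it Amer. J. Math.} {\bf 97} (1975), 43--75.

\bibitem{GG} M. Green and P. Griffiths, Two applications of algebraic geometry
to entire holomorphic mappings, in {\it The Chern Symposium 1979}, Springer,
1980, 41--74.

\bibitem{KYY} S. Kim, C. H. Yip and S. Yoo, Multiplicative structure of shifted
multiplicative subgroups and its applications to Diophantine tuples,
arXiv:2309.09124.

\bibitem{Luca} F. Luca, On shifted products which are powers,
{\it Glas. Mat. Ser. III} {\bf 40} (2005), 13--20.

\bibitem{OAI} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint,
December 11, 2026, github.com/openai/math.

\bibitem{PR} B. Poonen and M. Rubinstein, The number of intersection points
made by the diagonals of a regular polygon,
{\it SIAM J. Discrete Math.} {\bf 11} (1998), 135--156.

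\bibitem{TY} K. M. Tsang and C. H. Yip, An absolute bound for generalized
Diophantine tuples over polynomial rings, arXiv:2607.01165.

\bibitem{V1} P. Vojta, {\it Diophantine Approximations and Value Distribution
Theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{V2} P. Vojta, On the $abc$ conjecture and Diophantine approximation by
rational points, {\it Amer. J. Math.} {\bf 122} (2000), 843--872.

\bibitem{Yip} C. H. Yip, Improved upper bounds on Diophantine tuples with the
property $D(n)$, arXiv:2406.00840.

\bibitem{Acc1} {\it On Serre's uniformity question and the Bombieri--Lang
conjecture}, arXiv:2612.13015.

\bibitem{Acc2} {\it Hilbert's tenth problem over number fields},
arXiv:2612.08971.

\end{thebibliography}}

\end{document}
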